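\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathsf B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\h}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}

\title[Scattering for Dirac operators with $\delta$-shell interactions]
{A short proof of the limiting absorption principle and the scattering matrix
formula for Dirac operators with $\delta$-shell interactions}
\author{Claude}
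\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the limiting absorption principle, the completeness of
the wave operators and the scattering matrix formula that Behrndt, Holzmann,
Mantile and Posilicano obtained for Dirac operators with non-critical
electrostatic and Lorentz scalar $\delta$-shell interactions on compact
$C^2$-surfaces. No abstract scattering theory is used. The proof also shows that
the exceptional energies form a locally finite set and that the singular
continuous spectrum is empty.
\end{abstract}

\maketitle

\section{Introduction}

The Dirac operator governs the motion of a relativistic particle of spin
$\frac12$. When the particle meets a potential concentrated in a thin layer, it
is customary to replace the layer by a surface carrying a $\delta$-potential.
This leads to the operator in $L^2(\R^3)^4$ with the formal expression
\[
  A_{\eta,\tau}=A_0+B\delta_\Gamma,\qquad B:=\eta I_4+\tau\beta .
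\]
Here $A_0$ is the free Dirac operator, $\Gamma$ is the boundary of a bounded
$C^2$-domain, and $\eta,\tau\in\R$ are the electrostatic and the Lorentz scalar
coupling constants. They are assumed to be non-critical, that is,
$\eta^2-\tau^2\neq4$.

The model goes back to \cite{DES} for the sphere and to \cite{AMV} for general
surfaces. Self-adjointness and spectral properties for non-critical couplings are
treated in \cite{BEHL18,BEHL19}, where a trace class argument also gives
completeness of the wave operators when $\Gamma$ is smooth. Critical couplings
behave differently, see \cite{BH}.

The scattering theory for $C^2$-surfaces is due to Behrndt, Holzmann, Mantile and
Posilicano \cite{BHMP}. They proved that the resolvent of $A_{\eta,\tau}$ has
boundary values in weighted spaces outside a closed null set of energies, that
the wave operators exist and are complete, and that the scattering matrix is
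\[
  S_{\eta,\tau}(\lambda)=I-2\pi i\,L_\lambda\Lambda^+_\lambda L_\lambda^*,
  \qquad \Lambda^+_\lambda=\lim_{\eps\searrow0}(I+BM_{\lambda+i\eps})^{-1}B .
\]
In this formula $M_z$ is the boundary operator induced by $(A_0-z)^{-1}$, and
$L_\lambda$ restricts the Fourier transform of a density on $\Gamma$ to the
energy shell. Their limiting absorption principle comes from a regularizer for
$I+BM_z$ and a Fredholm theorem for boundary values of analytic families.
Completeness is then deduced from an abstract criterion in \cite{MP19}, and the
scattering matrix from the Birman--Yafaev stationary theory for a pair of
resolvents together with the invariance principle. The later abstract treatment
\cite{MP22} follows the same route to the scattering matrix.

We prove all three results under the same hypotheses
(Theorems~\ref{thm:LAP}, \ref{thm:complete} and~\ref{thm:S}) without these tools.
A cut-off identity shows that $M_z-M_i$ is compact and continues analytically
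through the spectrum. By the ordinary analytic Fredholm theorem, the boundary
values of the localized resolvent therefore exist off a locally finite set, and
they are \emph{smooth} in the energy. Smoothness is what makes the rest
elementary. It gives integrable local decay of the perturbed evolution, so that
Cook's argument yields the wave operators and their inverses at once. The
scattering matrix is then read off from one Abel limit and the explicit jump of
the free Green function. As a by-product we obtain the absence of singular
continuous spectrum, which in \cite{BHMP} is conditional on the discreteness of
the exceptional set.

Apart from textbook analysis we quote four facts, stated as (F1)--(F4) below.
The first three concern free operators only. The fourth is the self-adjointness
of $A_{\eta,\tau}$, which is needed to state the results and which \cite{BHMP}
also takes from \cite{BEHL19}. No result of \cite{BHMP} is used.

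The individual techniques are known, and our contribution is to combine them
into a short proof. Continuation of resolvents by the analytic Fredholm theorem
is standard in the theory of resonances \cite{DZ}. For Dirac operators it is used
by Dumant \cite{Du} for potentials and MIT bags, and by Exner
\cite[Proposition~3.2]{Ex}, through a black box parametrix, for $\delta$-shells on
smooth surfaces. Cook's argument is from \cite{Cook}; for its use in deriving
completeness from decay of the perturbed evolution see, for example, \cite{KK}.
The Abel limit in Lemma~\ref{lem:Abel} is modelled on Ikebe's treatment of
potential scattering \cite{Ik}, \cite[Section~XI.6]{RS3}; for Laplacians with
boundary conditions on hypersurfaces compare \cite{MPS}. The additive formula
\eqref{eq:additive} is the point of view of \cite{AMV}, see also
\cite[Section~2.2]{MP22}.

Section~\ref{sec:prelim} deals with the free resolvent and its continuation.
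The limiting absorption principle is proved in Section~\ref{sec:shell}, and
completeness and the scattering matrix formula in Section~\ref{sec:scatt}.

\subsection*{Notations}
The open upper and lower half-planes are $\C_\pm$. We write $\B(Y_1,Y_2)$ for the
bounded operators between Hilbert spaces, $\B(Y)=\B(Y,Y)$, and $T^*$ for the
anti-dual of $T$. Limits and holomorphy in $\B(Y_1,Y_2)$ refer to the operator
norm. Scalar products are linear in the first entry, and the one in
$L^2(\Gamma)^4$ is $(\cdot,\cdot)_\Gamma$. The Fourier transform is
$\widehat f(p)=(2\pi)^{-3/2}\int e^{-ip\cdot x}f(x)\,dx$.

\section{Preliminaries}\label{sec:prelim}

This section concerns the free operator only. Its goal is
Lemma~\ref{lem:M}, which continues $M_z$ analytically.

\subsection{Sobolev spaces and traces}
The symbols $L^2$ and $H^s$ stand for $L^2(\R^3)^4$ and $H^s(\R^3)^4$. For
$w\in\R$ and $l\in\mathbb N_0$, the space $H^l_w$ consists of the functions whose
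derivatives up to order $l$ lie in $L^2_w:=(1+|x|^2)^{-w/2}L^2$.

Let $\Omega_-\subset\R^3$ be a bounded $C^2$-domain with boundary $\Gamma$, let
$\Omega_+=\R^3\setminus\overline{\Omega_-}$, and let $\nu$ be the unit normal
pointing out of $\Omega_+$. We do not assume that $\Omega_+$ is connected. Put
\[
  H^1(\R^3\setminus\Gamma):=H^1(\Omega_+)^4\oplus H^1(\Omega_-)^4,\qquad
  X:=H^{1/2}(\Gamma)^4,\qquad X':=H^{-1/2}(\Gamma)^4 .
\]
The embedding $X\subset X'$ is compact and dense. The traces $\gamma^\pm$ from
$\Omega_\pm$ and their mean $\gamma:=\frac12(\gamma^++\gamma^-)$ are bounded from
$H^1(\R^3\setminus\Gamma)$ to $X$, and $\gamma$ maps $H^1$ onto $X$; see
\cite[Chapter~3]{McL}. We also apply $\gamma$ to functions that have this
regularity only near $\Gamma$. By $\gamma^*\in\B(X',H^{-1})$ we mean the anti-dual
of $\gamma:H^1\to X$. It is injective, and $\gamma^*\phi=\phi\,\delta_\Gamma$ for
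$\phi\in L^2(\Gamma)^4$. A \emph{cut-off} is a real function
$\chi\in C_c^\infty(\R^3)$ that equals $1$ near $\Gamma$.

\subsection{The resolvent of the free Dirac operator}
Let $\alpha_1,\alpha_2,\alpha_3,\beta$ be the $4\times4$ Dirac matrices. They are
Hermitian, anticommute pairwise, and have square $I_4$. The expression
\[
  D:=-i\alpha\cdot\nabla+\beta,\qquad D^2=-\Delta+1,
\]
is always applied in the sense of distributions. Its restriction to $H^1$ is the
self-adjoint operator $A_0$, whose spectrum $(-\infty,-1]\cup[1,\infty)$ is purely
absolutely continuous. For $z$ in the resolvent set $\mathsf{res}(A_0)$, the
Fourier multiplier
\begin{equation}\label{eq:R0}
  R^0_z:=(D-z)^{-1}=(D+z)\bigl(-\Delta-(z^2-1)\bigr)^{-1}
\end{equation}
is an isomorphism from $L^2$ onto $H^1$ and from $H^{-1}$ onto $L^2$.

For $k\in\C$ let $r_k$ be convolution with the fundamental solution
$e^{ik|x|}/(4\pi|x|)$ of $-\Delta-k^2$. It acts on compactly supported
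distributions and agrees with $(-\Delta-k^2)^{-1}$ when $k\in\C_+$. We use two
classical facts about the Laplacian.
\begin{itemize}
\item[(F1)] For every $\chi\in C_c^\infty(\R^3)$ the function
$k\mapsto\chi r_k\chi\in\B(L^2,H^2)$ is entire; see \cite[Theorem~3.1]{DZ}.
(The kernel is entire in the Hilbert--Schmidt norm, and
$-\Delta r_k=I+k^2r_k$ gives two derivatives by interior regularity.)
\item[(F2)] For $w>\frac12$ and $E>0$, the operator $(-\Delta-\omega)^{-1}$
converges in $\B(L^2_w,H^2_{-w})$ as $\omega\to E$ within $\C_+$, and also as
$\omega\to E$ within $\C_-$ \cite[Theorem~4.1]{Ag}.
\end{itemize}
By \eqref{eq:R0} and (F2), and trivially when $|\lambda|<1$, the limits
\begin{equation}\label{eq:freeLAP}
  R^{0,\pm}_\lambda:=\lim_{\eps\searrow0}R^0_{\lambda\pm i\eps}
  \quad\text{exist in }\B(L^2_w,H^1_{-w}),\qquad
  \lambda\in\R\setminus\{-1,1\},\quad w>\tfrac12 .
\end{equation}

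To continue $R^0_z$ we parametrize the solutions of $z^2-k^2=1$ by
\begin{equation}\label{eq:zeta}
  z=\tfrac12(\zeta+\zeta^{-1}),\qquad k=\tfrac12(\zeta-\zeta^{-1}),\qquad
  \zeta=z+k\in\C\setminus\{0\}.
\end{equation}
The map $\zeta\mapsto z$ is biholomorphic from $\C_+$ onto $\mathsf{res}(A_0)$,
and $k\in\C_+$ for $\zeta\in\C_+$. As $\eps\searrow0$, the point of $\C_+$ that
corresponds to $z=\lambda\pm i\eps$ tends to
\[
  \zeta_\pm(\lambda):=
  \begin{cases}
    \lambda\pm\sgn(\lambda)\sqrt{\lambda^2-1},&|\lambda|>1,\\
    \lambda+i\sqrt{1-\lambda^2},&|\lambda|<1 .
  \end{cases}
\]
On $\R\setminus\{-1,1\}$ this convergence is locally uniform and the functions
$\zeta_\pm$ are smooth. With $z$ and $k$ as in \eqref{eq:zeta} we set
$\cR(\zeta):=(D+z)r_k$. Since $(D+z)(D-z)=-\Delta-k^2$,
\begin{equation}\label{eq:leftinv}
  \cR(\zeta)(D-z)u=u\qquad\text{for every compactly supported distribution }u .
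\end{equation}
By (F1), $\chi\cR(\zeta)\chi\in\B(L^2,H^1)$ is holomorphic on $\C\setminus\{0\}$
for every cut-off $\chi$. For $\zeta\in\C_+$ the operator $\cR(\zeta)$ agrees with
$R^0_z$. Hence $\cR(\zeta_\pm(\lambda))$ agrees with $R^{0,\pm}_\lambda$ on
compactly supported functions in $L^2$, and we denote it by $R^{0,\pm}_\lambda$
on all compactly supported distributions.

\subsection{Auxiliary maps}
For $z\in\mathsf{res}(A_0)$ let $G_z:=R^0_z\gamma^*\in\B(X',L^2)$. Then
$G_{\bar z}^*=\gamma R^0_z$ maps $L^2$ onto $X$. From \eqref{eq:freeLAP} and
duality we get, for $\lambda\neq\pm1$, $w>\frac12$ and $\eps\searrow0$,
\begin{equation}\label{eq:Glim}
\begin{aligned}
  G_{\lambda\pm i\eps}&\to G^\pm_\lambda:=(\gamma R^{0,\mp}_\lambda)^*
     &&\text{in }\B(X',L^2_{-w}),\\
  G_{\lambda\mp i\eps}^*&\to (G^\mp_\lambda)^*=\gamma R^{0,\pm}_\lambda
     &&\text{in }\B(L^2_w,X).
\end{aligned}
\end{equation}
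We need the standard mapping property of the layer potential $G_z$.
\begin{itemize}
\item[(F3)] For $z\in\mathsf{res}(A_0)$ one has
$G_zX\subset H^1(\R^3\setminus\Gamma)$; see \cite[Proposition~4.2]{BH} or
\cite[Section~2.3]{BEHL19}.
\end{itemize}
By the closed graph theorem $G_z\in\B(X,H^1(\R^3\setminus\Gamma))$, and so
$M_z:=\gamma G_z\in\B(X)$.

\begin{lemma}\label{lem:M}
For every cut-off $\chi$, the operator
$\chi\cR(\zeta)\gamma^*\in\B(X,H^1(\R^3\setminus\Gamma))$ is holomorphic in
$\zeta\in\C\setminus\{0\}$. In particular, so is
$\cM(\zeta):=\gamma\cR(\zeta)\gamma^*\in\B(X)$. Moreover, $\cM(\zeta)-M_i$ is
compact in $X$ for every $\zeta$.
\end{lemma}

\begin{proof}
Let $C_z$ be multiplication by the compactly supported matrix function
$(z-i)\chi+i\alpha\cdot\nabla\chi$. For $\phi\in X$ we have
$(D-i)G_i\phi=\gamma^*\phi$, so the product rule gives
$(D-z)\chi G_i\phi=\gamma^*\phi-C_zG_i\phi$. By \eqref{eq:leftinv},
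\[
  \cR(\zeta)\gamma^*=\chi G_i+\cR(\zeta)C_zG_i .
\]
The first term on the right is independent of $\zeta$ and is covered by (F3).
Since $\chi\cR(\zeta)C_z\in\B(L^2,H^1)$ is holomorphic, the holomorphy statements
follow. Taking traces gives $\cM(\zeta)-M_i=\gamma\cR(\zeta)C_zG_i$. This operator
is compact, because $G_i:X\to L^2$ factors through the compact embedding
$X\subset X'$.
\end{proof}

Note that $\cM(\zeta)=M_z$ for $\zeta\in\C_+$. We put
$M^\pm_\lambda:=\cM(\zeta_\pm(\lambda))=\gamma R^{0,\pm}_\lambda\gamma^*$.

\section{Dirac operators with $\delta$-shell interactions}\label{sec:shell}

From now on $\eta,\tau\in\R$ are fixed with $\eta^2-\tau^2\neq4$, and
$B=\eta I_4+\tau\beta$. The operator $A=A_{\eta,\tau}$ is defined by
\begin{align*}
  Af&:=Df_+\oplus Df_-,\\
  \dom A&:=\bigl\{f=f_+\oplus f_-\in H^1(\R^3\setminus\Gamma):
  -i(\alpha\cdot\nu)(\gamma^+f-\gamma^-f)=B\gamma f\bigr\}.
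\end{align*}
The condition on $\eta$ and $\tau$ enters only through the following fact.
\begin{itemize}
\item[(F4)] $A$ is self-adjoint in $L^2$ \cite[Theorem~3.4]{BEHL19}.
\end{itemize}

\begin{remark}
In \cite{BHMP} the same transmission condition is imposed on all $f\in L^2$ with
$Df_\pm\in L^2(\Omega_\pm)^4$, the traces being extended by continuity to maps
into $X'$. Green's formula extends along with the traces and shows that the
resulting extension of $A$ is contained in $A^*=A$. So the two definitions agree.
\end{remark}

For $f\in H^1(\R^3\setminus\Gamma)$, integration by parts in $\Omega_\pm$ gives
\[
  Df=(Df_+\oplus Df_-)+\gamma^*\bigl(i(\alpha\cdot\nu)(\gamma^+f-\gamma^-f)\bigr)
  \quad\text{on }\R^3 .
\]
Thus such an $f$ lies in $\dom A$ if and only if $Df+\gamma^*B\gamma f\in L^2$,
and in that case
\begin{equation}\label{eq:additive}
  Af=Df+\gamma^*B\gamma f .
\end{equation}
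Kre\u{\i}n's formula for $R_z:=(A-z)^{-1}$ is known from \cite{BEHL19}. We derive
it from (F4) in the form that we need.

\begin{proposition}\label{prop:Krein}
For $z\in\C\setminus\R$ the operator $I+BM_z$ is invertible in $\B(X)$. With
$\Lambda_z:=(I+BM_z)^{-1}B$ one has
\begin{equation}\label{eq:Krein}
  B\gamma R_z=\Lambda_z\gamma R^0_z,\qquad
  R_z=R^0_z-G_z\Lambda_zG_{\bar z}^* .
\end{equation}
\end{proposition}

\begin{proof}
Let $f\in L^2$ and $q:=B\gamma R_zf\in X$. By \eqref{eq:additive},
$(D-z)R_zf=f-\gamma^*q$. Applying first $R^0_z$ and then $B\gamma$, we find
\[
  R_zf=R^0_zf-G_zq,\qquad (I+BM_z)q=B\gamma R^0_zf .
\]
So it remains to show that $I+BM_z$ is bijective. As $\gamma R^0_z$ is onto $X$,
the range of $I+BM_z$ contains $BX$. It therefore contains every
$\phi=(I+BM_z)\phi-BM_z\phi$ in $X$. If $(I+BM_z)\phi=0$, then $u:=G_z\phi$
satisfies $(D-z)u=\gamma^*\phi=-\gamma^*B\gamma u$. Hence $u\in\dom A$ and
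$Au=zu$, which forces $u=0$ and $\phi=0$.
\end{proof}

\begin{proposition}\label{prop:Lambda}
There is a set $\cN\subset\R\setminus\{-1,1\}$, with finitely many points in each
bounded interval, such that the following holds on the open set
$\Sigma:=\R\setminus(\cN\cup\{-1,1\})$.
\begin{itemize}
\item[$(i)$] The operators $I+BM^\pm_\lambda$ are invertible in $\B(X)$, and
\[
  \lim_{\eps\searrow0}\Lambda_{\lambda\pm i\eps}
  =\Lambda^\pm_\lambda:=(I+BM^\pm_\lambda)^{-1}B
\]
in $\B(X)$, locally uniformly in $\lambda\in\Sigma$.
\item[$(ii)$] Let $H$ be $A$ or $A_0$, let $\chi$ be a cut-off, and let $f\in L^2$
have compact support. As $\eps\searrow0$, the vectors
$\chi(H-\lambda\mp i\eps)^{-1}f$ converge in $L^2$, locally uniformly in
$\lambda\in\Sigma$, to smooth $L^2$-valued functions of $\lambda$.
\item[$(iii)$] The operators $\Lambda_z$ and $\Lambda^\pm_\lambda$ extend by
continuity to $X'$, and the limits in $(i)$ also hold in $\B(X')$.
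\end{itemize}
\end{proposition}

\begin{proof}
We factorize
\[
  I+B\cM(\zeta)=(I+BM_i)\bigl(I+K(\zeta)\bigr),\qquad
  K(\zeta):=\Lambda_i\bigl(\cM(\zeta)-M_i\bigr).
\]
By Lemma~\ref{lem:M}, $K$ is a holomorphic family of compact operators on the
connected set $\C\setminus\{0\}$. It vanishes at the point of $\C_+$ that
corresponds to $z=i$. By the analytic Fredholm theorem
\cite[Theorem~VI.14]{RS1}, the inverse $(I+B\cM(\zeta))^{-1}$ exists and is
holomorphic outside a set $Z$ that has no accumulation point in
$\C\setminus\{0\}$. Let $\cN$ consist of those $\lambda\neq\pm1$ for which
$\zeta_+(\lambda)\in Z$ or $\zeta_-(\lambda)\in Z$. If $\lambda$ ranges over a
bounded interval, then $\zeta_\pm(\lambda)$ stays in a compact subset of
$\C\setminus\{0\}$, and it determines $\lambda$ by \eqref{eq:zeta}. So the interval
contains only finitely many points of $\cN$.

The functions
\[
  \zeta\mapsto(I+B\cM(\zeta))^{-1}B,\qquad \chi\cR(\zeta)f,\qquad
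  \chi\cR(\zeta)\gamma^*(I+B\cM(\zeta))^{-1}B\gamma\cR(\zeta)f
\]
are holomorphic near $\zeta_\pm(\lambda)$ for $\lambda\in\Sigma$. For
$\zeta\in\C_+$ and $z\notin\R$ they equal $\Lambda_z$, $\chi R^0_zf$ and
$\chi(R^0_z-R_z)f$, respectively. This proves $(i)$ and $(ii)$.

Since $R_z^*=R_{\bar z}$ and $G_z^*$, $G_{\bar z}^*$ are onto $X$, formula
\eqref{eq:Krein} implies
$(\Lambda_z\phi,\psi)_\Gamma=(\phi,\Lambda_{\bar z}\psi)_\Gamma$ for
$\phi,\psi\in X$. Thus $\Lambda_{\bar z}^*\in\B(X')$ extends $\Lambda_z$, and
$(iii)$ follows from $(i)$ by duality.
\end{proof}

The extensions in $(iii)$ are the operators called $\Lambda_z^{\eta,\tau}$ and
$\Lambda_\lambda^{\eta,\tau,\pm}$ in \cite{BHMP}. The set $\cN$ is in particular
closed and of measure zero. We arrive at the limiting absorption principle.

\begin{theorem}\label{thm:LAP}
For all $\lambda\in\R\setminus(\cN\cup\{-1,1\})$ and $w>\frac12$,
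\[
  \lim_{\eps\searrow0}\bigl(A_{\eta,\tau}-(\lambda\pm i\eps)\bigr)^{-1}
  =R^{0,\pm}_\lambda-G^\pm_\lambda\Lambda^\pm_\lambda(G^\mp_\lambda)^*
  \qquad\text{in }\B(L^2_w,L^2_{-w}).
\]
\end{theorem}

\begin{proof}
Each operator on the right-hand side of the resolvent formula in
\eqref{eq:Krein} converges, by \eqref{eq:freeLAP}, \eqref{eq:Glim} and
Proposition~\ref{prop:Lambda}~$(i)$.
\end{proof}

\section{The scattering matrix}\label{sec:scatt}

We begin with the wave operators. Existence and completeness follow from the same
argument, with the roles of $A$ and $A_0$ exchanged. Let $P_{\rm ac}$ be the
orthogonal projection onto the absolutely continuous subspace of $A$.

\begin{theorem}\label{thm:complete}
The limits
\[
  W_\pm:=\slim_{t\to\pm\infty}e^{itA}e^{-itA_0},\qquad
  V_\pm:=\slim_{t\to\pm\infty}e^{itA_0}e^{-itA}P_{\rm ac}
\]
exist on $L^2$. They satisfy $\ran W_\pm=\ran P_{\rm ac}$, $\ran V_\pm=L^2$ and
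$V_\pm=W_\pm^*$. Moreover, $A$ has no singular continuous spectrum.
\end{theorem}

\begin{proof}
Let $(H,H')$ be either $(A_0,A)$ or $(A,A_0)$, and let $E_H$ be the spectral
measure of $H$. The vectors $u=h(H)f$, with $h\in C_c^\infty(\Sigma)$ and
$f\in L^2$ of compact support, lie in $\dom H$ and are dense in
$\ran E_H(\Sigma)$. Fix such a vector and a cut-off $\chi$, and let
$v_\pm(\lambda)$ be the limits in Proposition~\ref{prop:Lambda}~$(ii)$. Stone's
formula gives
\[
  \chi e^{-itH}u=\frac1{2\pi i}\int e^{-it\lambda}\,
  h(\lambda)\bigl(v_+(\lambda)-v_-(\lambda)\bigr)\,d\lambda .
\]
Two integrations by parts show that the norm of this vector is $O(t^{-2})$ as
$|t|\to\infty$. Since $\chi$ is arbitrary, the $L^2$-norm of $e^{-itH}u$ over any
bounded set is $O(t^{-2})$.

Multiplication by $1-\chi$ maps $\dom H$ continuously into $\dom H'$, and
$H'(1-\chi)-(1-\chi)H=i\alpha\cdot\nabla\chi$. Hence
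\[
  \frac{d}{dt}\,e^{itH'}(1-\chi)e^{-itH}u
  =-e^{itH'}(\alpha\cdot\nabla\chi)e^{-itH}u
\]
is integrable over $\R$. As $\chi e^{-itH}u\to0$, the vector $e^{itH'}e^{-itH}u$
converges for $t\to\pm\infty$. By density, $e^{itH'}e^{-itH}E_H(\Sigma)$ converges
strongly.

The set $\R\setminus\Sigma$ is countable, so $E_{A_0}(\Sigma)=I$ and $W_\pm$
exists. It is an isometry that intertwines $A_0$ and $A$, so its range lies in
$\ran P_{\rm ac}$. The strong limit $V'_\pm$ of $e^{itA_0}e^{-itA}E_A(\Sigma)$
satisfies $W_\pm V'_\pm=E_A(\Sigma)$. Therefore
\[
  \ran E_A(\Sigma)\subset\ran W_\pm\subset\ran P_{\rm ac}\subset\ran E_A(\Sigma),
\]
and these spaces coincide. It follows that
$V_\pm=V'_\pm=W_\pm^*P_{\rm ac}=W_\pm^*$, and this operator is onto because
$W_\pm^*W_\pm=I$. Finally, the range of $I-P_{\rm ac}=E_A(\R\setminus\Sigma)$ is
spanned by eigenvectors.
\end{proof}

The scattering operator $S_{\eta,\tau}:=W_+^*W_-$ is thus unitary. To describe it
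we diagonalize $A_0$. For $|\lambda|>1$ and $\xi\in\mathbb S^2$ put
\[
  \kappa:=\sqrt{\lambda^2-1},\qquad
  P_\lambda(\xi):=\frac12\Bigl(I_4+\frac{\kappa\,\alpha\cdot\xi+\beta}{\lambda}\Bigr).
\]
The matrix $P_\lambda(\xi)$ is the orthogonal projection onto the eigenspace of
the symbol $\kappa\,\alpha\cdot\xi+\beta$ for the eigenvalue $\lambda$, and
$P_\lambda+P_{-\lambda}=I_4$. Let
\begin{equation}\label{eq:fibre}
  \h_\lambda:=\{\psi\in L^2(\mathbb S^2)^4:P_\lambda\psi=\psi\},\qquad
  (\psi,\psi')_{\h_\lambda}:=\kappa|\lambda|\,(\psi,\psi')_{L^2(\mathbb S^2)^4}.
\end{equation}
For a compactly supported distribution $u$ and for $\psi\in\h_\lambda$ we define
the mutually adjoint maps
\[
  (\Phi_\lambda u)(\xi):=P_\lambda(\xi)\widehat u(\kappa\xi),\qquad
  (\Phi_\lambda^*\psi)(x):=\frac{\kappa|\lambda|}{(2\pi)^{3/2}}
  \int_{\mathbb S^2}e^{i\kappa\xi\cdot x}\psi(\xi)\,d\xi .
\]
Since $\kappa^2|d\kappa|=\kappa|\lambda|\,|d\lambda|$, Plancherel's theorem in
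polar coordinates shows that $(F_0f)(\lambda):=\Phi_\lambda f$ extends to a unitary
map $F_0:L^2\to\int^\oplus_{|\lambda|>1}\h_\lambda\,d\lambda$, which turns $A_0$
into multiplication by $\lambda$. Finally, let
\[
  L_\lambda:=\Phi_\lambda\gamma^*\in\B(X',\h_\lambda),\qquad
  L_\lambda^*=\gamma\Phi_\lambda^*\in\B(\h_\lambda,X).
\]
For $\phi\in L^2(\Gamma)^4$ this reads
\begin{equation}\label{eq:L}
  (L_\lambda\phi)(\xi)=P_\lambda(\xi)\,\frac1{(2\pi)^{3/2}}
  \int_\Gamma e^{-i\kappa\xi\cdot x}\phi(x)\,d\sigma(x).
\end{equation}

\begin{remark}
The maps $F_0$ and $L_\lambda$ are those of \cite{BHMP}, where the density
$\kappa|\lambda|$ is written as part of the measure in the direct integral. We
have put it into \eqref{eq:fibre} because the adjoint in \eqref{eq:S} below must be
taken with this weight. If one uses the unweighted scalar product of
$L^2(\mathbb S^2)^4$ instead, the factor $2\pi i$ becomes $2\pi i\kappa|\lambda|$.
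\end{remark}

The jump of the free resolvent, on compactly supported distributions, is
\begin{equation}\label{eq:jump}
  R^{0,+}_\lambda-R^{0,-}_\lambda=2\pi i\,\Phi_\lambda^*\Phi_\lambda,
  \qquad|\lambda|>1 .
\end{equation}
Indeed, $k=\pm\sgn(\lambda)\kappa$ at $\zeta_\pm(\lambda)$, so the left-hand side is
convolution with
\begin{align*}
  \sgn(\lambda)(D+\lambda)\frac{i\sin(\kappa|x|)}{2\pi|x|}
  &=\sgn(\lambda)\frac{i\kappa}{8\pi^2}
    \int_{\mathbb S^2}(D+\lambda)e^{i\kappa\xi\cdot x}\,d\xi\\
  &=2\pi i\,\frac{\kappa|\lambda|}{(2\pi)^3}
    \int_{\mathbb S^2}P_\lambda(\xi)e^{i\kappa\xi\cdot x}\,d\xi ,
\end{align*}
which is the convolution kernel of the right-hand side. Next we compute $W_\pm^*$
in the spectral representation.

\begin{lemma}\label{lem:Abel}
Let $f\in C_c^\infty(\R^3\setminus\Gamma)^4$ and
$q^\pm_\lambda:=\Lambda^\pm_\lambda\gamma R^{0,\pm}_\lambda f$. Then
\[
  (F_0W_\pm^*f)(\lambda)=\Phi_\lambda f-L_\lambda q^\pm_\lambda
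  \qquad\text{for a.e. }\lambda\text{ with }|\lambda|>1 .
\]
\end{lemma}

\begin{proof}
Let $g\in L^2$ be such that $g_\lambda:=(F_0g)(\lambda)$ vanishes outside a compact
subset of $\Sigma\setminus[-1,1]$. Then $\widehat g$ has compact support, and
Fourier inversion in polar coordinates gives
$\gamma e^{-itA_0}g=\int e^{-it\lambda}L_\lambda^*g_\lambda\,d\lambda$. The function
$a(t):=(e^{-itA}f,e^{-itA_0}g)$ tends to $(W_\pm^*f,g)$ as $t\to\pm\infty$. Since
$f\in\dom A$ and $g\in H^1$, formula \eqref{eq:additive} yields
\[
  a'(t)=-i\bigl(B\gamma e^{-itA}f,\gamma e^{-itA_0}g\bigr)_\Gamma
  =-i\int\bigl(B\gamma e^{it(\lambda-A)}f,L_\lambda^*g_\lambda\bigr)_\Gamma\,d\lambda .
\]
By \eqref{eq:Krein} with $z=i$, the map $B\gamma:\dom A\to X$ is bounded in the
graph norm. In that norm $e^{-itA}f$ is bounded and continuous in $t$, and
\[
  i\int_0^{\pm\infty}e^{-\eps|t|}e^{it(\lambda-A)}f\,dt=R_{\lambda\pm i\eps}f .
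\]
The limit of $a$ equals its Abel limit, so Fubini's theorem gives
\begin{align*}
  (W_\pm^*f,g)&=a(0)+\lim_{\eps\searrow0}\int_0^{\pm\infty}e^{-\eps|t|}a'(t)\,dt\\
  &=(f,g)-\lim_{\eps\searrow0}\int
  \bigl(B\gamma R_{\lambda\pm i\eps}f,L_\lambda^*g_\lambda\bigr)_\Gamma\,d\lambda .
\end{align*}
By \eqref{eq:Krein}, (F1) and Proposition~\ref{prop:Lambda}~$(i)$, we have
$B\gamma R_{\lambda\pm i\eps}f\to q^\pm_\lambda$ in $X$, locally uniformly on
$\Sigma$. Hence
$(W_\pm^*f,g)=\int(\Phi_\lambda f-L_\lambda q^\pm_\lambda,g_\lambda)_{\h_\lambda}\,d\lambda$
for all such $g$, which proves the lemma.
\end{proof}

\begin{theorem}\label{thm:S}
The scattering matrix of the pair $(A_{\eta,\tau},A_0)$ is
\begin{equation}\label{eq:S}
  S_{\eta,\tau}(\lambda)=I-2\pi i\,L_\lambda\Lambda^+_\lambda L_\lambda^*
  \in\B(\h_\lambda),\qquad \lambda\in\R\setminus(\cN\cup[-1,1]),
\end{equation}
with $L_\lambda$ as in \eqref{eq:L}. That is, for every $g\in L^2$ one has
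$(F_0S_{\eta,\tau}g)(\lambda)=S_{\eta,\tau}(\lambda)(F_0g)(\lambda)$ almost
everywhere.
\end{theorem}

\begin{proof}
Let $f$ and $q^\pm=q^\pm_\lambda$ be as in Lemma~\ref{lem:Abel} and put
$u^\pm:=f-\gamma^*q^\pm$, so that $(F_0W_\pm^*f)(\lambda)=\Phi_\lambda u^\pm$. By
definition $(I+BM^\pm_\lambda)q^\pm=B\gamma R^{0,\pm}_\lambda f$. In particular
$q^-=B\gamma R^{0,-}_\lambda u^-$, and with \eqref{eq:jump} we obtain
\begin{align*}
  (I+BM^+_\lambda)(q^+-q^-)&=B\gamma R^{0,+}_\lambda u^--q^-\\
  &=B\gamma\bigl(R^{0,+}_\lambda-R^{0,-}_\lambda\bigr)u^-
  =2\pi i\,BL_\lambda^*\Phi_\lambda u^- .
\end{align*}
Thus $q^+-q^-=2\pi i\,\Lambda^+_\lambda L_\lambda^*\Phi_\lambda u^-$. Since
$\Phi_\lambda u^+=\Phi_\lambda u^--L_\lambda(q^+-q^-)$, this means
\[
  (F_0W_+^*f)(\lambda)=\bigl(I-2\pi i\,L_\lambda\Lambda^+_\lambda L_\lambda^*\bigr)
  (F_0W_-^*f)(\lambda)\qquad\text{for a.e. }\lambda .
\]
The identity extends to every $f\in L^2$: approximate $f$ by
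$f_n\in C_c^\infty(\R^3\setminus\Gamma)^4$ and pass to a subsequence along which
both $F_0W_\pm^*f_n$ converge almost everywhere. For $f=W_-g$ we have $W_-^*f=g$
and $W_+^*f=S_{\eta,\tau}g$, and the theorem follows.
\end{proof}

\end{document}
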